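\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title{A converse to Courant's nodal domain theorem\\ for Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In 1923, Courant showed that the $n$-th eigenfunction has at most $n$ nodal domains. Orthogonality forces at least two when $n\ge2$. We prove that in dimension $d\geq3$ these are the only restrictions on bound states: every infinite sequence obeying them is the nodal count of a Schr\"odinger operator with a smooth potential tending to zero. In particular, all the excited states can have exactly two nodal domains. For smooth potentials tending to $+\infty$, we realize every such sequence $(\mu_n)$ which is unbounded and satisfies $n-\mu_n\to+\infty$.
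\end{abstract}

\section{Introduction}

The aim of this paper is to determine which sequences of integers count the nodal domains of a Schr\"odinger operator $H_V=-\Delta+V$ in $\R^d$. We write $\lambda_1\le\lambda_2\le\cdots$ for the eigenvalues below the essential spectrum, $\phi_n$ for real orthonormal eigenfunctions, and $\mu(f)$ for the number of connected components of $\{f\neq0\}$. The basic restriction is due to Courant \cite{Cou}.

\begin{theorem}[Courant]
For every $n$, we have $\mu(\phi_n)\le n$.
\end{theorem}

Since the ground state does not vanish, the sequence $\mu_n=\mu(\phi_n)$ satisfies
\begin{equation}\label{adm}
\mu_1=1\,,\qquad 2\le\mu_n\le n\quad\mbox{for } n\ge2\,.
\end{equation}
We call a sequence of integers with this property \emph{admissible}. For $d=1$, Sturm's theorem leaves only $\mu_n=n$. For membranes, Pleijel \cite{Pl} found a further asymptotic restriction. It was extended to the harmonic oscillator by Charron \cite{Cha}, and then to radial potentials in \cite{CHH}.

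\begin{theorem}[Charron, Helffer, Hoffmann-Ostenhof]\label{thCHH}
Let $d\ge2$ and let $V(x)=v(|x|)$ be smooth. Assume that, at infinity, $v'$ is comparable to $r^{m-1}$, and $v$ is comparable either to $r^m$ with $m>1$ or to $-r^m$ with $-2<m<0$. Then $\limsup\mu(\phi_n)/n\le\gamma(d)$, where $\gamma(d)<1$ is Pleijel's constant.
\end{theorem}

Charron and L\'ena \cite{CL} have removed the radial symmetry, under quantitative assumptions at infinity.

Much less is known about lower bounds. Particular sequences of eigenfunctions with two nodal domains go back to Stern and to Lewy \cite{Lew}; see \cite{BeHe} for the harmonic oscillator. Hoffmann-Ostenhof \cite{OW} asked, for the Laplacian, whether the number of nodal domains must nevertheless be unbounded. Jung and Zelditch \cite{JZ} found circle bundles on which all the non-invariant eigenfunctions have two nodal domains. They also found an eigenbasis of the flat three-torus with this property, by making use of its multiplicities. Finally, there are constructions of metrics with prescribed eigenvalues \cite{CdV}, nodal sets \cite{EP} or Courant-sharp eigenfunctions \cite{MMS}. These concern finitely many eigenvalues.

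We prescribe the entire nodal count, with a simple spectrum, so that no choice of basis is involved. We assume that
$$d\ge3$$
and that $V$ is smooth. As in \cite{CHH}, there are two cases: $V\to+\infty$ at infinity ({\bf Case A}) and $V\to0$ at infinity ({\bf Case B}). In Case B the answer is complete.

\begin{theorem}[Converse to Courant's theorem]\label{thB}
For a sequence of integers $(\mu_n)_{n\ge1}$, the following are equivalent.
\begin{enumerate}
\item The sequence is admissible.
\item There is $V\in C^\infty(\R^d)$, tending to $0$ at infinity, such that $H_V$ has infinitely many negative eigenvalues, all simple, and $\mu(\phi_n)=\mu_n$ for all $n$.
\end{enumerate}
Moreover, given any function $\omega(r)\to+\infty$, one can choose $V$ such that, for every $\alpha$ and as $|x|\to+\infty$,
\begin{equation}\label{decay}
\partial^\alpha V(x)=\mathcal O\big(\omega(|x|)\,|x|^{-2-|\alpha|}\big)\,.
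\end{equation}
\end{theorem}

Taking $\mu_n=2$ for $n\geq 2$, we see that the analogue of Hoffmann-Ostenhof's question for bound states has a negative answer. The exponent in \eqref{decay} is optimal: by Hardy's inequality, $V=o(|x|^{-2})$ allows only finitely many bound states. It is also the endpoint $m=-2$ of Theorem~\ref{thCHH}.

\begin{theorem}[Confining potentials]\label{thA}
Let $(\mu_n)$ be an unbounded admissible sequence such that $n-\mu_n\to+\infty$. There is $V\in C^\infty(\R^d)$, tending to $+\infty$, such that the spectrum of $H_V$ is simple and $\mu(\phi_n)=\mu_n$ for all $n$.
\end{theorem}

Thus $\mu(\phi_n)/n$ can converge to any number in $[0,1]$. At the other extreme, $\mu(\phi_n)$ can equal $2$ for all $n\ge2$ outside an arbitrarily sparse infinite set, and grow arbitrarily slowly on this set. We do not know whether a bounded sequence can occur in Case A, and we do not claim that $n-\mu_n\to+\infty$ is necessary. Our method does not cover $d=2$ or compact manifolds.

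Section \ref{s2} describes the strategy. Sections \ref{s3} and \ref{s4} provide the tools for Cases B and A respectively, and the two theorems are proved in Section~\ref{s5}.

\section{About the methods}\label{s2}

The potential is built by adding one well at a time, far from the previous ones. Each well creates one eigenvalue. The new eigenfunction is very small on the old wells, but its nodal count is decided there. Indeed, an eigenfunction $\phi$ with eigenvalue $\lambda$ tends to $0$ at infinity, so $|\phi|$ attains its maximum over any nodal domain. At such a point $x_0$, the equation gives
\begin{equation}\label{peak}
V(x_0)\le\lambda\,.
\end{equation}

Near each old well there is a local solution which has a nodal domain there, and another one which does not. By the Runge property of Lax \cite{Lax} and Malgrange \cite{Mal}, these choices can be made independently. The use of this property to prescribe level sets is due to Enciso and Peralta-Salas \cite{EP0}.

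The difficulty is to turn the resulting solution into an eigenfunction without creating other eigenvalues. For this we use repulsive walls of variable strength. They create no bound state, and they give an arbitrary \emph{modulus} to the transmitted boundary values. The \emph{signs} are supplied by one of the old wells.

In Case A, the region already built also carries eigenfunctions of its own at higher energies. We treat them one at a time. Each is preceded by many new wells, and each of these wells gives it either one more nodal domain or none.

We use elliptic estimates, the maximum principle and unique continuation freely. If $\Sigma$ is a closed hypersurface, $\partial f$ denotes the sum of the two normal derivatives of $f$ pointing away from $\Sigma$. A potential $\beta\delta_\Sigma$ then corresponds to the condition $\partial f=\beta f$ on $\Sigma$.

\section{On the Schr\"odinger equation at zero energy}\label{s3}

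\subsection{General theory}

In this section, potentials belong to $C_0^\infty(\R^d)$. Let $G=(-\Delta)^{-1}$ and let $N(V)$ be the number of negative eigenvalues of $H_V$. We call $V$ \emph{non-resonant} if no nonzero solution of $H_Vu=0$ tends to $0$ at infinity. This is the case if $V\ge0$.

For such $V$, the Fredholm alternative shows that $I+GV$ is invertible on $C(S)$ for any compact $S\supset\operatorname{supp}V$. Hence, for every harmonic polynomial $h$, there is a unique solution $u_{V,h}=h+o(1)$ of $H_Vu=0$. We set $u_V=u_{V,1}$.

\begin{lemma}\label{runge}
Let $V$ be non-resonant and let $K$ be compact with connected complement. Every solution $w$ of $H_Vw=0$ near $K$ is a uniform limit on $K$ of functions $u_{V,h}$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a measure on $K$ which annihilates all the $u_{V,h}$. The measure $\rho=(I+VG)^{-1}\sigma$ annihilates the harmonic polynomials, so $z=G\rho$ vanishes near infinity. Since $H_Vz=\sigma$, unique continuation gives $\operatorname{supp}z\subset K$. Thus $\int w\,d\sigma=\langle z,H_Vw\rangle=0$, and we conclude by the Hahn--Banach theorem.
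\end{proof}

\subsection{Potentials with two scales}

We write $D_RW(x)=R^{-2}W(x/R)$.

\begin{proposition}\label{scales}
Let $V$ and $W$ be non-resonant, and let $R\to+\infty$ along a sequence. Let $W_R\to W$ uniformly, with supports in a compact set $S\not\ni0$. Put $U_R=V+D_RW_R$.
\begin{enumerate}
\item[(i)] For large $R$, $U_R$ is non-resonant and $N(U_R)=N(V)+N(W)$.
\item[(ii)] Let $p$ and $h$ be harmonic polynomials, with $p$ homogeneous of degree $\ell$, and put $u_R=R^{-\ell}u_{U_R,p}$. Assume that $c_R\,u_{W_R,p}(\cdot/R)\to h$ locally uniformly, for some numbers $c_R>0$. Then $c_Ru_R\to u_{V,h}$ locally uniformly, and $c_R\big(u_R(R\,\cdot)-u_{W_R,p}\big)\to0$ uniformly on $S$.
\item[(iii)] Assume that $W_R=W$ and $N(W)=1$. For large $R$, the highest negative eigenvalue of $H_{U_R}$ is simple. It has an eigenfunction which is positive on $RS$ and tends to $u_V$ locally uniformly.
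\end{enumerate}
\end{proposition}

\begin{proof}
(i) The form $\int Vf^2$ defines a compact operator $T_V$ on the homogeneous space $\dot H^1(\R^d)$. Non-resonance means that $-1$ is not an eigenvalue of $T_V$, and $N(V)$ counts the eigenvalues below $-1$. Now $T_{D_RW_R}$ is conjugate to $T_{W_R}$ by a unitary dilation, and these dilations tend weakly to $0$. Approximate $T_V$ and $T_W$ by operators of finite rank. After conjugation their ranges become asymptotically orthogonal. Hence the nonzero eigenvalues of $T_{U_R}$ converge, with multiplicities, to those of $T_V\oplus T_W$.

(ii) Let $v_R=u_{W_R,p}(\cdot/R)$. The function $e=c_R(u_R-v_R)$ solves
$$e+G(U_Re)=-G(Vc_Rv_R)\,.$$
Fix a closed ball $B\supset\operatorname{supp}V$, and take as unknowns $f=e|_B$ and $g=e(R\,\cdot)|_S$. Since $G(Vf)(R\,\cdot)=\mathcal O(R^{2-d}\|f\|_\infty)$ on $S$, the left hand side converges, in operator norm on $C(B)\times C(S)$, to
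$$(f,g)\mapsto\big(f+G(Vf)+G(Wg)(0),\ g+G(Wg)\big)\,.$$
This operator is invertible. The right hand side tends to $(-G(Vh),0)$. Therefore $g\to0$ and $f\to u_{V,h}-h$.

(iii) Let $\psi>0$ be the ground state of $H_W$, with $\psi(0)=1$ and eigenvalue $-\kappa^2$. For $f_R=\psi(\cdot/R)\,u_V$, we have
$$(H_{U_R}+\kappa^2R^{-2})f_R=-2R^{-1}(\nabla\psi)(\cdot/R)\cdot\nabla u_V\,.$$
The $L^2$ norm of this function is $\mathcal O(R^{-1})=o(R^{-2}\|f_R\|)$, because $\|f_R\|$ is of order $R^{d/2}$. So there is an eigenvalue $-\kappa_R^2R^{-2}$ with $\kappa_R\to\kappa$. By (i), the other negative eigenvalues are the $N(V)$ ones converging to those of $H_V$. The spectral theorem now gives an eigenfunction $\phi_R$ with $\phi_R(R\,\cdot)\to\psi$ in $L^2$, hence uniformly on $S$. With $G_\kappa=(-\Delta+\kappa^2)^{-1}$, we have, uniformly on $B$,
$$(I+G_{\kappa_R/R}V)\phi_R=-G_{\kappa_R}\big(W\phi_R(R\,\cdot)\big)(\cdot/R)\longrightarrow-G_\kappa(W\psi)(0)=1\,.$$
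As $G_{\kappa_R/R}V\to GV$ in norm on $C(B)$, we get $\phi_R\to u_V$.
\end{proof}

\subsection{A model well}

Let $\chi\ge0$ be a radial bump, positive in the interior of its supporting ball, and let $1/t_1$ be the top eigenvalue of $\sqrt\chi\,G\sqrt\chi$. This eigenvalue is simple, with a positive eigenfunction. For $t$ slightly larger than $t_1$, the potential $-t\chi$ is therefore non-resonant with $N(-t\chi)=1$. Moreover $(1-t/t_1)u_{-t\chi}$ has a positive limit as $t\downarrow t_1$, so $u_{-t\chi}<0$ on $\operatorname{supp}\chi$.

After a dilation and a translation, we obtain a non-resonant $W_0$ with $N(W_0)=1$, supported in a closed ball $C$ of center $-e_1$ and radius less than $1$, such that
$$u_{W_0}<0\ \mbox{ on } C\,,\qquad u_{W_0}(x)=1-|x+e_1|^{2-d}\ \mbox{ outside } C\,.$$
In particular,
\begin{equation}\label{dipole}
u_{W_0}(x)=(d-2)\,x_1+\mathcal O(|x|^2)\quad\mbox{as } x\to0\,.
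\end{equation}
Note that $0$ is the Dirichlet ground state energy of $H_{W_0}$ in $B(-e_1,1)$.

Fix a closed ball $C'$, concentric with $C$ and larger, of radius less than $1$. We say that a function $u$ is \emph{off} at the well if
$$u>0\mbox{ on } C'\quad\mbox{and}\quad\max_{C'}u>\max_Cu\,.$$
There is a solution of $H_{W_0}u=0$ near $C'$ which is off: take the Green function of a slightly larger ball, with its pole just outside $C'$.

Next, let $u_1=(x_1+1)f(|x+e_1|)$ be a nonzero smooth solution. We have $f(1)\ne0$, since a ground state cannot change sign, and we normalize by $f(1)=1$. For small $s>0$, the set
$$D=\{x\in B(-e_1,2)\,|\,u_{W_0}+su_1\le s/2\}$$
is compact and star-shaped. It contains $C'$ but not $0$. We say that $u$ is \emph{on} at the well if
$$u<0\mbox{ on } C\quad\mbox{and}\quad u>0\mbox{ on }\partial D\,.$$
The solution $u_{W_0}+su_1$ is on. Both properties are open for uniform convergence and invariant under multiplication by positive constants. We use the same words for the well $D_RW_0$, with the sets $RC$, $RC'$ and $RD$.

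\subsection{Prescribing a Taylor expansion with a repulsive potential}

Let $\mathcal H_k$ be the space of harmonic polynomials of degree at most $k$.

\begin{proposition}\label{screen}
For every $k$ there is a family of potentials $W\ge0$, compact in $C^\infty$ and supported in $\{1/2\le|x|\le3\}$, such that the Taylor polynomials of degree $k$ of $u_{W,x_1}$ at the origin cover a neighborhood of $0$ in $\mathcal H_k$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the unit sphere. For $b\ge0$ supported in $\{2<|x|<3\}$, let $e_b=x_1+o(1)$ solve $H_be_b=0$ in $\{|x|>1\}$ and vanish in $\{|x|\le1\}$. Put $g_b=\partial e_b$.

\emph{Step 1: there is $b$ such that no nonzero $q\in\mathcal H_k$ satisfies $qg_b\ge0$ on $\Sigma$.}
For a radial $b_0\neq0$, the function $g_{b_0}$ is a nonzero multiple of $x_1$. Let $M=\dim\mathcal H_k$. Since $d\ge3$, there are distinct points $z_1,\dots,z_M$ in $\Sigma\cap\{x_1=0\}$. We vary $b$ in a ball where $b_0>0$ and $e_{b_0}\ne0$. The variation of $g_b(z_i)$ is
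$$-\int\mathcal P(y,z_i)\,e_{b_0}(y)\,\dot b(y)\,dy\,,$$
where $\mathcal P$ is the exterior Poisson kernel of $H_{b_0}$. The functions $\mathcal P(\cdot,z_i)$ have distinct singularities. By unique continuation, they are linearly independent in our ball.

The implicit function theorem now shows that, for any points $z_i'\in\Sigma$ close to the $z_i$, there is $b\geq 0$ such that $g_b$ vanishes at each $z'_i$ with nonzero gradient. If $qg_b\ge0$, then $q(z_i')=0$ for all $i$. For a generic choice of the $z'_i$, this forces $q=0$. We fix such a $b$ and write $g=g_b$.

\emph{Step 2: the modulus.} Let $\Pi f\in\mathcal H_k$ be the Taylor polynomial at $0$ of the harmonic extension of a function $f$ on $\Sigma$. This is the orthogonal projection in $L^2(\Sigma)$. By Step 1, the convex cone
$$\{\Pi(ag)\,|\,a\in C^\infty(\Sigma),\ a>0\}$$
lies in no closed half-space, so it equals $\mathcal H_k$. Hence there is an affine family $a_s>0$, indexed by a ball $\{|s|\le s_0\}$ of $\mathcal H_k$, with $\Pi(a_sg)=s$.

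\emph{Step 3: the wall.} For $a=a_s$, consider the potential $b+(\eps a)^{-1}\delta_\Sigma$, and write its solution $x_1+o(1)$ as $e_b+\eps r$. Then $H_br=0$ off $\Sigma$, $r\to0$ at infinity, and
$$r/a-\eps\,\partial r=g\quad\mbox{on }\Sigma\,.$$
Let $z$ be the decaying solution of $H_bz=0$ off $\Sigma$ with $z=ag$ on $\Sigma$. A positive maximum of $r-z$ is attained on $\Sigma$, at a point where $\partial(r-z)\le0$. Treating minima likewise, we get $|r-z|\le\eps\max|a\,\partial z|$. So the Taylor polynomial of $r$ tends to $s$, uniformly in $s$. We fix a small $\eps$.

Finally, we replace $\delta_\Sigma$ by a smooth radial approximation, and get potentials $W_s\ge0$. The maximum principle gives $|u_{W_s,x_1}-x_1|\le3$. The measures $W_su_{W_s,x_1}dx$ thus have mass $\mathcal O(\rho^{d-1})$ on balls of radius $\rho$, so their Newton potentials are equicontinuous. By uniqueness of the limit, $u_{W_s,x_1}\to e_b+\eps r$ locally uniformly, and uniformly in $s$. For a good enough approximation, the continuous map $s\mapsto\eps^{-1}\times$(Taylor polynomial of $u_{W_s,x_1}$) is within $s_0/2$ of the identity. By Brouwer's theorem, its image contains $\{|s|\le s_0/2\}$.
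\end{proof}

\section{Perturbations of confining potentials}\label{s4}

\subsection{Preliminaries}\label{prel}

In this section, potentials are smooth, nonnegative, and equal to $|x|^2$ outside a compact set. We write $\lambda_j(\Omega)$ for the Dirichlet eigenvalues of $H_V$ in the interior of $\Omega$, and $\Lambda$ for the Dirichlet ground state energy of $-\Delta$ in the unit ball.

The letter $F$ denotes a finite union of disjoint closed balls, and $\nu_F(\phi)$ is the number of nodal domains of $\phi$ contained in $F$. We call $\phi$ \emph{stable on} $F$ if $\nu_F(f)\ge\nu_F(\phi)$ for every $f$ close to $\phi$ in $C^1(F)$.

The letter $\Gamma$ denotes a finite union of segments and half-lines. Since $d\ge3$, it has zero capacity and disconnects no domain. Convergence \emph{off} $\Gamma$ means convergence in $L^2$ and locally uniformly in $\R^d\setminus\Gamma$.

\begin{lemma}\label{vol}
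There is $c=c(d,L)>0$ such that, for every nodal domain $\Omega$ of an eigenfunction $\phi$ with eigenvalue at most $L$, the set $\{x\in\Omega\,|\,|\phi(x)|\ge\frac12\max_\Omega|\phi|\}$ has measure at least $c$.
\end{lemma}

\begin{proof}
Let $v=|\phi|1_\Omega$, normalized by $\max v=v(x_0)=1$. Then $\Delta v\ge-L$. The mean of $v$ on $B(x_0,r)$ is thus at least $3/4$ for some $r=r(d,L)$, and $v\ge1/2$ on at least half of this ball.
\end{proof}

\begin{lemma}\label{meet}
Let $\lambda_n<\tau\le\lambda_{n+1}$, and let $O$ be an open set such that
\begin{equation}\label{mass}
\tau\sum_{j\le n}\int_{\R^d\setminus O}\phi_j^2<\tau-\lambda_n\,.
\end{equation}
Then every nodal domain of $\phi_n$ meets $O$.
\end{lemma}

\begin{proof}
Let $f$ be the normalized restriction of $\phi_n$ to a nodal domain disjoint from $O$. Its energy is $\lambda_n$, so $\lambda_n\ge\tau\big(1-\sum_{j\le n}\langle f,\phi_j\rangle^2\big)$. This contradicts \eqref{mass}.
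\end{proof}

We always form $O$ by choosing, in each nodal domain, a large connected open set whose closure is compact in this domain and avoids $\Gamma$. This has two consequences when eigenvalues converge and eigenfunctions converge off $\Gamma$.
\begin{itemize}
\item The number $\mu(\phi_n)$ does not increase, as long as $\tau$ still separates $\lambda_n$ from $\lambda_{n+1}$. This follows from Lemma \ref{meet}.
\item The number $\nu_F(\phi)$ does not increase, even if the label of $\phi$ changes. Indeed, we can make $O$ cover $F$ up to a measure less than $c$, and make it leave $F$ in each nodal domain which does so; Lemma \ref{vol} then applies. If $\phi$ is stable on $F$ and the potential is unchanged near $F$, both $\nu_F(\phi)$ and the stability are therefore preserved.
\end{itemize}

We will also impose a Dirichlet condition on compact sets \emph{shrinking to} $\Gamma$, that is, eventually disjoint from each compact subset of $\R^d\setminus\Gamma$. The form domain is compactly embedded in $L^2$, and $C_0^\infty(\R^d\setminus\Gamma)$ is dense in it. So the resolvents converge in norm, and simple eigenfunctions converge off $\Gamma$.

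We do this in two stages. Let $y_i\in\Gamma$ be finitely many points where a simple eigenfunction $\phi$ does not vanish. We first remove small balls $b_i$ centered at the $y_i$. By the maximum principle and Hopf's lemma, the new eigenfunction has the sign of $\phi(y_i)$ in a fixed neighborhood of $y_i$ outside $b_i$, and so has its normal derivative on $\partial b_i$. We then keep the $b_i$ fixed and remove in addition sets shrinking to $\Gamma$. In this second stage, the convergence is locally $C^1$ up to $\partial b_i\setminus\Gamma$.

\subsection{Transmission through a wall}

Let $\Omega$ be a smooth bounded open set with boundary $\Sigma$. Let $\widetilde V$ equal a smooth function $P\ge0$ on $\overline\Omega$, and $V$ elsewhere. For a smooth $a>0$ on $\Sigma$, put
$$H^\eps=-\Delta+\widetilde V+(\eps a)^{-1}\delta_\Sigma\,.$$
By monotone convergence and compactness, $H^\eps$ tends in the norm resolvent sense to the operator $H^0$ with Dirichlet condition on $\Sigma$.

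\begin{lemma}\label{wall}
Let $\lambda$ be a simple eigenvalue of $H^0$. Its eigenfunction $\psi$ vanishes on one side $\Omega'$ of $\Sigma$. Put $g=\partial\psi$, and let $v$ be the $L^2$ solution of
$$(-\Delta+\widetilde V-\lambda)v=0\ \mbox{ in }\Omega'\,,\qquad v=ag\ \mbox{ on }\Sigma\,.$$
The corresponding eigenfunctions $\phi^\eps$ of $H^\eps$ tend to $\psi$ locally uniformly, and $\phi^\eps/\eps\to v$ locally uniformly on $\overline{\Omega'}$. On the other side and for small $\eps$, $\phi^\eps$ has the sign of $g$ in a fixed neighborhood of each point of $\Sigma$ where $g\ne0$.
\end{lemma}

\begin{proof}
The $|\phi^\eps|$ are subsolutions of $-\Delta-\lambda^\eps$, hence uniformly bounded. Let $T$ be a two-sided collar of $\Sigma$. Let $\psi^\eps$ solve $-\Delta\psi^\eps=(\lambda^\eps-\widetilde V)\phi^\eps$ in $T\setminus\Sigma$, with the values $0$ on $\Sigma$ and $\phi^\eps$ on $\partial T$. By $L^p$ estimates, $\psi^\eps\to\psi$ in $C^1$ on each side.

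The function $r=(\phi^\eps-\psi^\eps)/\eps$ is harmonic in $T\setminus\Sigma$ and vanishes on $\partial T$. On $\Sigma$ it satisfies
$$r/a-\eps\,\partial r=\partial\psi^\eps=g+o(1)\,.$$
As in Step 3 of Proposition \ref{screen}, $r$ converges uniformly to the function which is harmonic in $T\setminus\Sigma$ with the values $ag$ on $\Sigma$ and $0$ on $\partial T$. This gives the assertion on signs and the convergence of the traces. The convergence in $\Omega'$ follows, since $\lambda$ is not a Dirichlet eigenvalue there.
\end{proof}

Once $\eps$ is fixed, we smooth $\delta_\Sigma$ and interpolate between $P$ and $V$ in a thin layer outside $\Omega$. As the layer shrinks, the eigenvalues converge. Simple eigenfunctions converge in $L^2$, and locally uniformly by the equicontinuity argument of Proposition \ref{screen}. We refer to the resulting smooth potential as a \emph{wall with weight} $a$.

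\subsection{Merging nodal domains}

\begin{proposition}\label{merge}
Let $\lambda_n$ be simple. There are a set $\Gamma$ disjoint from $F$ and potentials $V'\ge V$, equal to $V$ near $F$, such that
$$\mu(\phi_n')\le\nu_F(\phi_n)+2\,.$$
Any finite number of eigenvalues, and of simple eigenfunctions off $\Gamma$, can be kept arbitrarily close to those of $V$.
\end{proposition}

\begin{proof}
Pick a point $y_i\notin F$ in each nodal domain not contained in $F$. Join the points where $\phi_n>0$ by a polygonal arc $\Gamma_+$, and the others by a disjoint arc $\Gamma_-$, both avoiding $F$. Let $\Omega_\pm$ be smooth domains made of the balls $b_i$ and of a much thinner tube around $\Gamma_\pm$, as in Subsection \ref{prel}. Their Dirichlet eigenvalues are as large as we wish.

Put a wall on the boundary of $\Omega=\Omega_+\cup\Omega_-$, with $P=V$. For its weight, take a sum of bumps, one on each $\partial b_i\setminus\Gamma$, plus a small constant $\eta>0$. When $\eta=0$, the function $v$ of Lemma \ref{wall} has the sign $\pm$ in $\Omega_\pm$ and at the centers of the bumps, by the maximum principle. For small $\eta$ and $\eps$, the components of $O$ which come from the positive domains not contained in $F$ are therefore joined by paths on which $\phi'_n>0$. The same holds for the negative ones. Lemma \ref{meet} gives the bound.
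\end{proof}

\subsection{Inserting an eigenvalue}

\begin{proposition}\label{insert}
Assume that $\lambda_1,\dots,\lambda_{n+1}$ are simple, put $\lambda=\lambda_{n+1}$, and let
$$\max(\lambda_n,\ \lambda-\tfrac12,\ \Lambda+1)<E<\lambda\,.$$
Assume that $F$ contains $p\ge0$ disjoint closed balls with ground state energy less than $E$, and that $I$ is a closed ball disjoint from $F$ with $\lambda_1(I)<E$.

Then there are a set $\Gamma$ disjoint from $F$, closed balls $B$ arbitrarily far away, and potentials $V'\ge\min(V,E-\Lambda-1)$ equal to $V$ near $F$, with the following properties.
\begin{enumerate}
\item[(i)] Up to an arbitrarily small error, the spectrum of $H_{V'}$ below $E+1$ is that of $H_V$ together with $E$, and the ground state energy of $B$ is $E$. The functions $\phi_1',\dots,\phi'_n,\phi'_{n+2}$ are arbitrarily close to $\phi_1,\dots,\phi_{n+1}$ off $\Gamma$.
\item[(ii)] $\phi'_{n+1}$ is positive on $B$ and stable on $F$, and $\nu_F(\phi'_{n+1})=p$.
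\item[(iii)] $\phi'_{n+2}$ is stable on $B$, and $\nu_B(\phi'_{n+2})=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a local solution.} Shrink each of the $p$ balls until its ground state energy is slightly less than $E$. The solution of $(H_V-E)w=0$ with boundary value $1$ is then dominated by a large negative multiple of the ground state. It is negative on a closed concentric ball of almost full measure, which we call the core. We shrink the ball very slightly once more, keeping $w>0$ on its boundary.

Fill the rest of $F$, up to a small measure, with finitely many small disjoint closed cubes. Near each cube $Q$, let $w$ be the positive Green function of a slightly larger cube, with its pole very close to $Q$. Then $w<\frac13\max_Qw$ on almost all of $Q$.

Let $K$ be the union of these balls and cubes. We can arrange that the cores and these low parts of the cubes cover $F$ up to a measure less than $c(d,\lambda)$. Consider an eigenfunction, with eigenvalue at most $\lambda$, which is close to $w$ on $K$. For any of its nodal domains, the set in Lemma \ref{vol} cannot meet the low part of a cube. Hence every nodal domain contained in $F$ contains a core. Such an eigenfunction therefore has $\nu_F=p$ and is stable on $F$.

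\emph{Step 2: positive sources.} Let $\mathcal G$ be the kernel of $(H_V-E)^{-1}$. We claim that $w$ is a uniform limit on $K$ of finite sums
$$u=\sum_iq_i\,\mathcal G(\cdot,y_i)\,,\qquad q_i>0\,,\quad y_i\in I\,.$$
Otherwise there is a measure $\sigma$ on $K$ with $\int w\,d\sigma<0$ and $z=\mathcal G\sigma\ge0$ on $I$. Since $\lambda_1(I)<E$, a nonnegative solution in $I$ must vanish. Thus $z=0$ outside $K$, and $\int w\,d\sigma=0$ as in Lemma \ref{runge}. This is a contradiction.

We fix such a sum $u$, with $\phi_{n+1}(y_i)\neq0$. Let $\Gamma$ be a polygonal tree outside $F$ which contains the $y_i$ and ends with a half-line. Remove small balls $b_i$ as in Subsection \ref{prel}. Then $u$ solves the exterior Dirichlet problem with positive data on the $\partial b_i$. We approximate these data in $L^2$ by $\sum f_i$, where $f_i\ge0$ is smooth, nonzero and supported in $\partial b_i\setminus\Gamma$. For small $\delta>0$, each of the finitely many data
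\begin{equation}\label{data}
f=\sum_if_i\qquad\mbox{or}\qquad f=\sum_if_i+\delta f_j
\end{equation}
still gives a solution close to $w$ on $K$.

\emph{Step 3: the new well.} On a ball $B$ of radius $3$, take a smooth radial $P$ equal to $E-\Lambda$ for $r\le1$ and to $E+2$ for $r\ge2$, with a high barrier in between. As the barrier grows, the Dirichlet problem in $B$ decouples into the unit ball and the annulus $\{2<r<3\}$. The spectral gap of the unit ball is at least $d-1\ge2$. After adding a small constant to $P$, we thus have $P>E-\Lambda-1$ and:
\begin{itemize}
\item the first eigenvalue in $B$ is $E$, and the second exceeds $E+1$;
\item the ball bounded by $S=\{r=5/2\}$ has ground state energy less than $\lambda$;
\item the Poisson kernel $\mathcal P(\cdot,z_0)$ of $-\Delta+P-\lambda$ in $B$, for $z_0\in\partial B$, is positive on $S$, since it is close there to the kernel of the annulus.
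\end{itemize}
Center $B$ far out on the half-line, and let $z_0$ be the point where $\Gamma$ enters it. Let $\Omega$ be a smooth domain made of $B$, the $b_i$ and a thin neighborhood of the part of $\Gamma$ joining them. Extend $P$ to $\Omega$ by its boundary value.

In what follows, $B$ recedes and the neighborhood shrinks. Adding $o(1)$ to $P$, we may assume that the ground state of $\Omega$ has energy $E$. Let $g>0$ be its inward normal derivative. Let $\tilde g$ be the normal derivative of the exterior eigenfunction close to $\phi_{n+1}$, and let $\tilde\lambda$ be its eigenvalue. Then $\tilde g$ has a constant sign on each $\operatorname{supp}f_i$. If the $b_i$ are small enough, the properties above hold with $\tilde\lambda$ in place of $\lambda$, and we now take $\mathcal P$ at this energy.

\emph{Step 4: choice of the data.} Let $v_i$ solve $(-\Delta+P-\tilde\lambda)v_i=0$ in $\Omega$ with boundary values $f_i\tilde g/g$. We claim that, for some numbers $t_i\ne0$,
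\begin{equation}\label{filter}
v_i=t_i\big(\mathcal P(\cdot,z_0)+o(1)\big)\quad\mbox{on } S\,.
\end{equation}
Let $v_i^0$ solve the same problem with $P$ replaced by $P^0=\max(P,E+1)$. It has a constant sign, and it vanishes on $\partial B$ outside a shrinking neighborhood of $z_0$. Normalize it at the center of $B$. By the Harnack and boundary Harnack inequalities, its limits are positive solutions vanishing on $\partial B\setminus\{z_0\}$, that is, multiples of the Poisson kernel for $P^0$. Now
$$v_i=v_i^0+(-\Delta+P-\tilde\lambda)^{-1}(P^0-P)v_i^0\,.$$
Here $P^0-P$ is supported in $\{r\le2\}$, and the Dirichlet resolvent of $\Omega$ tends to that of $B\cup\bigcup b_i$. This proves \eqref{filter}.

Let $|t_j|$ be the largest of the $|t_i|$. One of the numbers $\sum t_i$ and $\sum t_i+\delta t_j$ has modulus at least $\delta|t_j|/2$. So, for one of the data $f$ in \eqref{data}, the solution in $\Omega$ with boundary values $f\tilde g/g$ does not vanish on $S$. We fix $\Omega$ and this $f$.

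\emph{Step 5: conclusion.} Put a wall with weight $a=(f+\eta)/g$ on $\partial\Omega$, with $\eta>0$ and then $\eps$ small. Property (i) follows from the convergence of the resolvents. By Lemma \ref{wall}, $\phi'_{n+1}$ is positive on $\overline\Omega$ and $\phi'_{n+1}/\eps$ is close to $w$ on $K$. Step 1 then gives (ii).

By the same lemma, $\phi'_{n+2}$ does not vanish on $S$. It must take the opposite sign inside $S$, because this ball has ground state energy below its eigenvalue. This gives a stable nodal domain in $B$. There cannot be two, since the second eigenvalue of $B$ exceeds $E+1$. This proves (iii).
\end{proof}

\section{Counting nodal domains}\label{s5}

\subsection{Case B: proof of Theorem \ref{thB}}

The necessity of \eqref{adm} was noted in the introduction. Let $(\mu_n)$ be admissible.

We construct non-resonant potentials $V_n\in C_0^\infty$ with $N(V_n)=n$. Each is the sum of the wells $D_{R_j}W_0$, $j\le n$, whose sets $R_jD$ are disjoint, and of a nonnegative function supported away from these sets. We say that a function is of \emph{type} $n$ if it is
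\begin{itemize}
\item on at the wells $j\le\mu_{n+1}-2$,
\item off at the wells $\mu_{n+1}-2<j<n$,
\item negative on $R_nC$.
\end{itemize}
This makes sense because $0\le\mu_{n+1}-2\le n-1$. The induction hypothesis is that $u_{V_n}$ is of type $n$. It holds for $V_1=W_0$.

\subsubsection{The induction step}

By Lemma \ref{runge}, there is a harmonic polynomial $h$ such that $u_{V_n,h}$ is on at the wells $j\le\mu_{n+2}-2$ and off at the other wells $j\le n$. Fix $k>\deg h$. For large $R$, Proposition \ref{screen} gives $W_R\ge0$ such that
$$u_{W_R,x_1}(y)=R^{-k}h(Ry)+\mathcal O(|y|^{k+1})\quad\mbox{as } y\to0\,,$$
uniformly in $R$. Thus $R^ku_{W_R,x_1}(\cdot/R)\to h$. Along a subsequence, $W_R$ converges to some $W\ge0$.

Put $U=V_n+D_RW_R$ with $R$ large. By Proposition \ref{scales}(i), $U$ is non-resonant and $N(U)=n$. By part (ii) with $p=x_1$, the function $u_{U,x_1}$ is on and off at the same wells as $u_{V_n,h}$. By part (ii) with $p=1$ and $c_R=1/u_W(0)$, the function $u_U$ is still of type $n$.

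Now put $V_{n+1}=U+D_{R_{n+1}}W_0$ with $R_{n+1}$ much larger. This potential is non-resonant and has $n+1$ negative eigenvalues. In view of \eqref{dipole}, part (ii) applies with $p=1$, $c_R=R/(d-2)$ and the limit $x_1$. A positive multiple of $u_{V_{n+1}}$ is therefore close to $u_{U,x_1}$ on the first $n$ wells, and $u_{V_{n+1}}<0$ on $R_{n+1}C$. So $u_{V_{n+1}}$ is of type $n+1$. Finally, part (iii) shows that $V_{n+1}$ has the following property:
\begin{equation}\label{good}
\lambda_{n+1}<0\mbox{ is simple, and }\phi_{n+1}\mbox{ is of type } n\mbox{ and positive on } R_{n+1}C\,.
\end{equation}

\subsubsection{Conclusion for Case B}

Property \eqref{good} is open for the uniform norm on potentials, and the increments $V_{n+1}-V_n$ can be taken arbitrarily small in this norm. We can therefore ensure that $V=\lim V_n$ satisfies \eqref{good} for every $n$, and that $V>\lambda_{n+1}$ on the wells $j>n+1$.

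The increments have disjoint supports, which go to infinity. Each is made of terms $D_RW$, where $W$ belongs to a compact family fixed before $R$. Taking the scales large enough, we obtain \eqref{decay}; we may assume here that $\omega(r)=o(r^2)$, so that $V\to0$.

It remains to count. By \eqref{peak}, the maximum of $|\phi_{n+1}|$ over a nodal domain is attained in some $R_jC$ with $j\le n+1$. The function cannot be off at this well, since the domain would then contain $R_jC'$, where it takes a larger value. Each of the remaining $\mu_{n+1}$ sets $R_jC$ lies in a single nodal domain.

These domains are distinct. Indeed, $\mu_{n+1}-2$ of them are negative and enclosed in their own sets $R_jD$. The one containing $R_nC$ is negative and lies outside these sets. The one containing $R_{n+1}C$ is positive. Hence $\mu(\phi_{n+1})=\mu_{n+1}$. \hfill$\Box$

\subsection{Case A: proof of Theorem \ref{thA}}

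\subsubsection{Settled indices}

We say that an index $j\ge2$ is \emph{settled} if $\lambda_j$ is simple and, for some set $F_j$, the function $\phi_j$ is stable on $F_j$, takes both signs outside $F_j$, and satisfies
$$\mu(\phi_j)=\nu_{F_j}(\phi_j)+2=\mu_j\,.$$
The index $1$ is always settled. When $j$ is settled, we fix $\tau_j\in(\lambda_j,\lambda_{j+1})$ and a set $O_j$ satisfying \eqref{mass}. By Subsection \ref{prel}, the index remains settled under sufficiently accurate applications of Propositions \ref{merge} and \ref{insert}, provided that $F\supset F_j$ and $E>\tau_j$. We only have to shrink $O_j$ a little when its closure meets $\Gamma$. A strict upper bound on the ground state energy of a ball also persists, since test functions can be chosen to vanish near $\Gamma$.

The construction is divided into periods. After $t$ periods, we have the following situation.
\begin{itemize}
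\item The indices $1,\dots,n$ are settled, and $k-\mu_k\ge t$ for all $k>n$.
\item There are $n-t\ge1$ disjoint closed balls, called \emph{cells}, with ground state energy less than $\lambda_{n+1}$.
\item A ball $F$ contains all the $F_j$ and all the cells but one. The remaining cell $I$ is disjoint from $F$.
\end{itemize}
We start with $t=0$, $n=1$, $F=\emptyset$, any $V\ge\Lambda+1$, and a large ball $I$.

\subsubsection{One period}

We first raise $V$ slightly in a ball outside $F\cup I$, so that $\lambda_{n+1}$ becomes simple and $0$ becomes a regular value of $\phi=\phi_{n+1}$ near $F$. This is Uhlenbeck's argument \cite{Uh}, which localizes by unique continuation. Indeed, a product of two eigenfunctions cannot vanish on a ball, so multiple eigenvalues can be split. At a zero $x$ of $\phi$, the variation of $\phi(x)$ is $-\int\mathcal G_0(x,y)\phi(y)\dot V(y)\,dy$, where $\mathcal G_0$ is the kernel of the reduced resolvent. As $\phi(x)=0$, this kernel is a nonzero solution for $y\neq x$. The variation is therefore not identically zero, and Sard's theorem applies.

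We enlarge $F$ slightly, so that the nodal domains it contains have their closures in its interior. Then $\phi$ is stable on $F$. Put $p_0=\nu_F(\phi)$. By the two assumptions of the theorem, there is $N$ such that
\begin{equation}\label{choice}
\mu_N\ge p_0+2\qquad\mbox{and}\qquad k-\mu_k\ge n\ \mbox{ for all } k\ge N\,.
\end{equation}
We now insert eigenvalues with labels $k=n+1,\dots,N-1$ just below that of $\phi$. We keep the name $\phi$ for the perturbed eigenfunction, whose final label is $N$. By \eqref{choice},
$$0\le\mu_N-2-p_0\le N-2-n\,.$$
We can thus call \emph{active} the first $\mu_N-2-p_0$ steps, and the last step is not active.

At step $k$, the set $F$ contains $k-t-2\ge\mu_k-2$ cells. We apply Proposition \ref{insert} with $p=\mu_k-2$, and with $E$ larger than $\tau_{k-1}$ and than the ground state energies of all the cells. The ball $B$ is a new cell.
\begin{itemize}
\item If the step is active, we add $B$ to $F$. Then $\nu_F(\phi)$ increases by one.
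\item Otherwise, we first apply Proposition \ref{merge} to $\phi$. Since $\lambda_1(I)$ is less than its eigenvalue, $\phi$ takes both signs in $I$. So it has exactly two nodal domains not contained in $F$, and both meet $I$. We then add $B$ to $F$, unless the step is the last one. The number $\nu_F(\phi)$ is unchanged.
\end{itemize}
In both cases $\phi$ remains stable on $F$. We also have $\nu_F(\phi_k)=\mu_k-2$, because $\nu_B(\phi_k)=0$. We apply Proposition \ref{merge} to $\phi_k$, which also takes both signs in $I$. This settles the index $k$.

After the last step, $\mu(\phi)=\nu_F(\phi)+2=\mu_N$, so the index $N$ is settled too. We take the last cell as the new $I$. It can be placed so far away that it misses a ball of center $0$ and radius at least $t+1$ containing the old $F$ and $I$. This ball is the new $F$. Since $n\ge t+1$, \eqref{choice} shows that the situation is reproduced with $(t+1,N)$ in place of $(t,n)$.

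\subsubsection{Conclusion for Case A}

We check that the energies $E$ tend to $+\infty$. Take the errors on the eigenvalues in Proposition \ref{insert} with sum less than $1/4$; the other operations only raise the potential. Suppose that at the start of a period the first unsettled eigenvalue is $\lambda$, and that $[\lambda,\lambda+\frac12]$ contains $r$ eigenvalues. Apart from the inserted one, the eigenvalues created by a later insertion lie, up to these errors, above $E+1>\lambda+\frac12$. Each period settles one eigenvalue besides those it inserts. After $r$ periods, the first unsettled eigenvalue is thus at least $\lambda+\frac14$. Hence $E\to+\infty$.

The sets $F$ exhaust $\R^d$, so the potentials are eventually unchanged on each compact set and have a smooth limit $V$. Each step acts on a compact set and never lowers the potential below $E-\Lambda-1$. All the potentials are therefore bounded from below by a single function tending to $+\infty$. It follows that $V\to+\infty$, that the eigenvalues converge to those of $H_V$, and that the eigenfunctions converge in $L^2$ and locally in $C^1$.

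For a fixed $j$, the set $O_j$ is modified only finitely often, since it eventually lies in $F$. From then on, $j$ is kept settled by finitely many open conditions: the inequalities $\tau_{j-1}<\lambda_j<\tau_j<\lambda_{j+1}$ and \eqref{mass}, the signs of $\phi_j$ on $\overline{O_j}$, and a neighborhood of $\phi_j$ in $C^1(F_j)$. At each step only finitely many indices are settled, so we can take the errors small enough for all these conditions to hold in the limit. Then every eigenvalue of $H_V$ is simple, and $\mu(\phi_j)=\mu_j$ for all $j$. \hfill$\Box$

\end{document}
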